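\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Mirrors and Zeros of Modular Forms]{Mirrors and the Zeros of Weakly Holomorphic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every cofinite Fuchsian group with a cusp, we determine the lower limiting proportion of the zeros of the canonical weakly holomorphic modular forms that lie on the lower boundary of the Ford domain. It equals the total width of those sides whose reflections normalize the group. When all sides have this property, only boundedly many zeros lie elsewhere, which proves a conjecture of Shigezumi. For $\Gamma_0(N)$ this happens exactly when $N$ divides $64$ or $144$. For every cusped reflection group we also obtain families of forms whose zeros all lie on the lower boundary and interlace.
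\end{abstract}

\maketitle

\section{Introduction and Main Results}

The zeros of many classical modular forms lie exactly on the lower boundary of a fundamental domain. F.~Rankin and Swinnerton-Dyer \cite{RSD70} proved this for the Eisenstein series of level one. The same is true of certain Poincar\'e series \cite{Ran82}, of the Hecke images of $j-744$ \cite{AKN97}, and of most of the canonical basis of weakly holomorphic forms introduced by Duke and Jenkins \cite{DJ08}. In several of these families the zeros of consecutive forms \emph{interlace}, meaning that they are distinct and occur alternately along the arc. This was shown by Nozaki \cite{Noz08}, by Jermann \cite{Jer12}, and by Jenkins and Pratt \cite{JP14}.

For weakly holomorphic forms, other groups have been treated one at a time. There are results for Fricke groups and related groups of small level \cite{BKM08,CI16,HK18,Too22}, and for $\Gamma_0(N)$ with $N\le4$ \cite{GJ13,HJ14}. Computations of Bannai, Kojima, and Miezaki \cite{BKM08} and of Shigezumi \cite{Shi08} show that the pattern holds for some groups and fails for others, such as $\Gamma_0(5)$. In this paper we decide for which groups it holds.

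Let $\Gamma\subset\PSL_2(\R)$ be a Fuchsian group of finite covolume in which the stabilizer $\Gamma_\infty$ of $\infty$ is generated by $z\mapsto z+1$. It may have any genus and need not be arithmetic. For an even integer $k$, let $M_k^\sharp$ be the space of weakly holomorphic forms of weight $k$ with poles only at the cusp $\infty$, and let $\cN$ be the set of orders at $\infty$ of its nonzero elements. By the Riemann--Roch theorem, $\cN$ is bounded above and contains all sufficiently negative integers. The canonical basis of $M_k^\sharp$ consists of the forms
\[
f_{k,m}(z)=q^{-m}+\sum_{n>-m,\ n\notin\cN}a_m(n)q^n\qquad(-m\in\cN),
\]
where $q=e^{2\pi iz}$. We define $g_{k,m}$ in the same way for the subspace $S_k^\sharp$ of forms vanishing at the other cusps. For $k\ge4$ we let $P_{k,m}\in S_k^\sharp$ be the Poincar\'e series with principal part $q^{-m}$. Each of these forms has $m+O(1)$ zeros on the compactification of $\Gamma\backslash\HH$. The following theorem of Garthwaite and Jenkins is typical of what is known when there is more than one cusp.

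\begin{theorem}[\cite{GJ13}, Theorem 1]\label{GJ}
Let $\Gamma=\Gamma_0(2)$. If $m$ is large enough in terms of $k$, then at least $\lfloor\frac{\sqrt3}{2}m+\frac k6\rfloor$ zeros of $f_{k,m}$ lie on the lower boundary of the fundamental domain.
\end{theorem}
\noindent Their bound on $m$ is explicit. The zeros that are missed are those near the cusp $0$. In level $4$ the corresponding proportion is $\frac{\sqrt2}{2}$ \cite{HJ14}.

The Ford region of $\Gamma$ is
\[
\cR=\left\{z\in\HH:|cz+d|\ge1\text{ for all }\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma\right\}.
\]
Any vertical strip of width $1$ cuts out a fundamental domain from it. We call its boundary $\cA\subset\HH$ the \emph{floor}. Up to translation by $\Z$, the floor consists of finitely many circular arcs, its \emph{sides}, whose horizontal widths add up to $1$. We call a side a \emph{mirror} if the reflection in it normalizes $\Gamma$, and we write $\kappa(\Gamma)\in[0,1]$ for the total width of the mirrors. Zeros are counted on $\Gamma\backslash\HH$ with multiplicity, and are located by their representatives in $\cR$.

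Our first theorem applies to every $\Gamma$.

\begin{theorem}\label{Proportion}
For every even $k$,
\[
\liminf_{m\to\infty}\frac1m\,\#\{\text{zeros of $f_{k,m}$ on }\cA\}=\kappa(\Gamma).
\]
The left side is unchanged if we also count the zeros on any fixed finite set of geodesics.
\end{theorem}

When $\kappa(\Gamma)=1$ much more is true. We say that $\Gamma$ is a \emph{reflection group} if it is the orientation-preserving subgroup of the group generated by the reflections in the sides of a Coxeter polygon with vertical sides $\re z=0$ and $\re z=\frac12$. Such groups have $\kappa(\Gamma)=1$, and they include all Hecke triangle groups. They have a Hauptmodul $J$, and each element of $S_k^\sharp$ is the first basis element times a polynomial in $J$. We call the zeros of this polynomial in $J$ the \emph{nontrivial} zeros.

\begin{theorem}\label{AllZeros}
Suppose that $\kappa(\Gamma)=1$, and fix an even $k$.
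\begin{enumerate}
\item[(a)] The number of zeros of $f_{k,m}$ off $\cA$ is bounded independently of $m$. If $\Gamma$ is a reflection group with $h$ cusps and $k\le0$, it is at most $2(h-1)$ for large $m$.
\item[(b)] Let $f_m=P_{k,m}$ with $k\ge4$, or let $f_m=g_{k,m}$, where $\Gamma$ has either only one cusp or no cusp forms of weight $k$. For large $m$, all zeros of $f_m$ in $\cR$ lie on $\cA$.
\item[(c)] If $\Gamma$ is a reflection group and $f_m$ is as in \textup{(b)}, then for large $m$ the nontrivial zeros of $f_m$ and $f_{m+1}$ are simple and interlace along the whole closed floor $0\le\re z\le\frac12$.
\end{enumerate}
\end{theorem}
\noindent Shigezumi conjectured the first assertion of (a) for $k=0$ and for groups of genus zero whose Hauptmodul is real on the boundary of $\cR\cap\{|\re z|\le\frac12\}$ (see \cite{Shi08}, Conjecture 2). By the Schwarz reflection principle these are reflection groups, so the conjecture is true. If $\Gamma$ has one cusp, then $g_{k,m}=f_{k,m}$. In level one, part (c) therefore extends the interlacing in $m$ of \cite[Theorem 1.3]{JP14} to the whole arc. Exceptional zeros do occur in (a). We will see that for $\Gamma_0(2)$ and $k\ge4$ there are at least $2\lfloor k/4\rfloor-1$ of them for all large $m$.

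The two theorems together show that all but boundedly many zeros lie on the floor if and only if every side is a mirror. This condition can be checked in the classical families.

\begin{theorem}\label{Levels}
Fix an even $k$. For $\Gamma_0(N)$, the number of zeros of $f_{k,m}$ off $\cA$ is bounded if and only if $N$ divides $64$ or $144$. For the Fricke group $\Gamma_0^+(p)$ of prime level, it is bounded if and only if $p\in\{2,3,5,7,13\}$, and then for large $m$ all zeros lie on $\cA$ and interlace. For primes $p\ge3$ we have $\kappa(\Gamma_0(p))=3/p$.
\end{theorem}
\noindent This accounts for $\Gamma_0(9)$, which behaves well in the computations of \cite{Shi08} although its Hauptmodul is not real on the floor. The list also contains groups of positive genus.

The weight is fixed throughout, and our arguments do not give an explicit lower bound for $m$. We also do not know whether the lower limit in Theorem \ref{Proportion} is always a limit.

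\section{Background}\label{Background}

We write $z=x+iy$ and $e(z)=e^{2\pi iz}$. Constants may depend on $\Gamma$ and $k$. The letters $C$ and $\delta$ denote large and small positive constants, which may change from line to line. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $1$ we put $(f|\gamma)(z)=(cz+d)^{-k}f(\gamma z)$. An orientation-reversing isometry has the form $sz=(a\bar z+b)/(c\bar z+d)$ with $ad-bc=-1$, and we put $(f|s)(z)=(cz+d)^{-k}\overline{f(sz)}$. From now on $f_m$ denotes any one of the sequences $f_{k,m}$, $g_{k,m}$, $P_{k,m}$.

Distinct cosets $\Gamma_\infty\gamma$ have distinct isometric circles $|cz+d|=1$. If a side $S$ lies on the circle of $\gamma$, and $s$ is the reflection in $S$, then
\begin{equation}\label{Factor}
\gamma=rs,\qquad r(z)=t-\bar z,\qquad t=\frac{a-d}{c}.
\end{equation}
Thus $S$ is a mirror exactly when $r$ normalizes $\Gamma$. (For the connection between Ford domains and reflection groups, see also \cite{Lak12}.) If an isometry $r$ of the form $z+t$ or $t-\bar z$ normalizes $\Gamma$, then the definition of $f_m$ gives
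\begin{equation}\label{Symmetry}
f_m|r=\varepsilon f_m,\qquad\text{where }q^{-m}|r=\varepsilon q^{-m},\quad|\varepsilon|=1.
\end{equation}
In particular, the zeros of $f_m$ are symmetric in every mirror.

We use three standard facts from \cite[Chapter 2]{Iwa02}. First, $|c|\ge1$ for all $\gamma\notin\Gamma_\infty$. Second, uniformly in $z$ there are $O(1+1/\eta)$ cosets with $\im\gamma z>\eta$. Third, if $\sigma\infty$ is a cusp inequivalent to $\infty$, then the lower left entries of the matrices $\gamma\sigma$ are nonzero and have no finite accumulation point.

The next proposition shows that in every weight $f_m$ is close to a truncated Poincar\'e series. It replaces the generating function of \cite{DJ08}, and it remains useful near the other cusps.

\begin{proposition}\label{Approx}
Let $z$ lie in a fixed compact subset of $\HH$, or let $z=\sigma\tau$, where $\sigma\infty$ is a cusp inequivalent to $\infty$, $\re\tau$ is bounded, and $1\le\im\tau\le m$. For $2/m\le\eta\ll1$,
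\begin{equation}\label{Truncated}
f_m(z)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ \im\gamma z>\eta}}(q^{-m}|\gamma)(z)+O\left(m^C(e^{2\pi m\eta}+B_m)\right),
\end{equation}
where $B_m=e^{C\sqrt m}$. The constant term of $f_m|\sigma$ is $O(B_m)$. We may take $B_m=m^C$ for $P_{k,m}$, for $f_{k,m}$ when $k\le0$, and for $g_{k,m}$ when there are no cusp forms of weight $k$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$, and put
\[
\Theta(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(m\im\gamma z)\,(q^{-m}|\gamma)(z).
\]
The sum has $O(m)$ nonzero terms, and
\[
y^{k/2}\left|(q^{-m}|\gamma)(z)\right|=(\im\gamma z)^{k/2}e^{2\pi m\im\gamma z}.
\]
It is therefore enough to show that $f_m-\Theta\ll B_m$ on compact sets, and that $(f_m-\Theta)|\sigma\ll B_m$ for $\im\tau\ge1$. Only terms with $1\le m\im\gamma z\le2$ contribute to $\partial\Theta/\partial\bar z$. Hence $y^{k/2+1}|\partial\Theta/\partial\bar z|\ll m^C$ on $\HH$, and $\bar\partial\Theta$ vanishes above height $Cm$ in every cusp.

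Choose a torsion-free normal subgroup of finite index in $\Gamma$, and let $X$ be its compactified quotient. Let $L$ be the line bundle on $X$ of weight $k$ forms that are $O(q^{-N_0})$ at the cusps above $\infty$ and holomorphic elsewhere. We fix $N_0$ so large that $H^1(X,L)=0$. Then $\bar\partial\Theta$ is a smooth $L$-valued form on $X$. Away from the cusps it is $O(m^C)$. In a local coordinate $w$ at a cusp it is $O(m^C/|w|)$ and is supported on $|w|\ge e^{-Cm}$. Its $L^2$ norm is thus $O(m^C)$, so there is a smooth section $v$ with $\bar\partial v=\bar\partial\Theta$ and $\|v\|_2\ll m^C$. Since
\[
\int_{e^{-Cm}\le|w|\le1}\frac{|dw\wedge d\bar w|}{|w|\,|w-w'|}\ll m
\]
uniformly in $w'$, the Cauchy--Pompeiu formula gives $\|v\|_\infty\ll m^C$. After averaging we may assume that $v$ is $\Gamma$-invariant. Then
\[
\tilde f=\Theta-v=q^{-m}+\sum_{n\ge-N_0}a(n)q^n
\]
lies in $M_k^\sharp$. When treating $g_{k,m}$, we add to $v$ a combination of fixed holomorphic sections, with coefficients $O(m^C)$, so that $\tilde f\in S_k^\sharp$. This is possible if $N_0$ is large.

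Fix $n\ge-N_0$. On the line $y=\sqrt m$, every coset other than the identity has $\im\gamma z\le m^{-1/2}$. Integrating $\tilde f-q^{-m}$ along this line gives $a(n)\ll e^{C\sqrt m}$. For $n\le0$ we can do better. The integral $\int_0^1v(z)e(-nz)\,dx$ is $O(m^C)$ at $y=1$ and equals $-a(n)$ at $y=2m$. In between, its derivative in $y$ is
\[
-2i\int_0^1\frac{\partial\Theta}{\partial\bar z}\,e(-nz)\,dx\ll m^C.
\]
So $a(n)\ll m^C$ for $n\le0$. Now
\[
f_{k,m}=\tilde f-\sum_{n\in\cN,\ n\ge-N_0}a(n)f_{k,-n},
\]
where the sum involves a fixed finite set of forms, and similarly for $g_{k,m}$. In the cases where $B_m=m^C$ is claimed, no positive $n$ occurs in the sum.

Finally, for $k\ge4$ the counting bound gives $y^{k/2}|P_{k,m}-\Theta|\ll1$. Hence $P_{k,m}-\tilde f$ is $O(m^C)$ on compact sets. It lies in a fixed finite-dimensional space, so it has the required bound at the cusps as well.
\end{proof}

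Near an interior point of a side, two terms of \eqref{Truncated} dominate and produce the cosine of \cite{RSD70}. To prove Theorem \ref{Proportion}, we show that the exponentially smaller terms push almost all zeros off the side unless it is a mirror. For Theorem \ref{AllZeros} we must also go into the corners of the floor, where the cosine is no longer a good approximation. At a vertex in $\HH$ it is replaced by Mittag-Leffler functions. At a cusp on the real axis it is replaced by theta functions at heights $y\asymp m^{-1/3}$, and below that by at most three terms of a Fourier expansion. We study these functions first.

\section{Zeros of the Approximating Functions}

Call a function \emph{admissible} if it is a positive multiple of a convergent product
\[
\Phi(u)=\prod_j\left(1+\frac u{u_j}\right)\prod_j\left(1+\frac{v_j}u\right),
\]
where the $u_j$ and $v_j$ are distinct positive numbers and the first product is nonempty. Its domain is $\C$ if the second product is empty, and $\C\setminus\{0\}$ otherwise. The following lemma is a version of the Hermite--Biehler theorem.

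\begin{lemma}\label{HB}
If $\Phi$ is admissible, then the following functions have only real simple zeros:
\begin{itemize}
\item $\alpha\Phi(u)+\beta u\Phi'(u)$, for real $(\alpha,\beta)\ne(0,0)$;
\item $\Phi(e^{-i\omega}u)+\varepsilon\Phi(e^{i\omega}u)$, for $0<\omega<\pi$ and $|\varepsilon|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{LogDer}
\frac{u\Phi'(u)}{\Phi(u)}=\sum_j\frac u{u+u_j}-\sum_j\frac{v_j}{u+v_j}.
\end{equation}
The imaginary part of this function has the sign of $\im u$, and its derivative is positive on $\R$. So it takes real values only on $\R$, and takes them simply. As the zeros of $\Phi$ are simple, the first claim follows.

The functions $\Phi(e^{i\omega}u)$ and $\Phi(e^{-i\omega}u)$ have no common zero, and their quotient is a Blaschke product for the upper half plane. It has modulus $1$ only on $\R$, and there its argument has positive derivative. This gives the second claim.
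\end{proof}

For $n\ge2$, $0\le l<n$, and $\lambda>0$, we define
\[
\cE_{n,l}(u)=\sum_{j\ge0}\frac{u^j}{(nj+l)!},\qquad\vartheta_\lambda(u)=\sum_{j\in\Z}e^{-\lambda j^2}u^j.
\]
The next lemma is classical; for $\cE_{n,0}$ see \cite{Pol21}.

\begin{lemma}\label{Models}
The functions $\cE_{n,l}$ and $\vartheta_\lambda$ are admissible.
\end{lemma}

\begin{proof}
For $\vartheta_\lambda$ this is the Jacobi triple product. For $\cE_{n,l}$, write
\[
(nj+l)!=l!\,n^{nj}\prod_{i=1}^n\left(\frac{l+i}n\right)_j,
\]
where one of the Pochhammer symbols is $j!$. By a theorem of Laguerre \cite[Chapter VIII]{Lev80}, if $\sum c_ju^j$ is a locally uniform limit of polynomials with only negative zeros, then so is $\sum c_ju^j/(b)_j$ for any $b>0$. Starting from an exponential, we find that $\cE_{n,l}$ has only negative zeros. Its order is $1/n<1$, so it has a product expansion of the required shape, possibly with repeated factors.

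Put $E_l(w)=w^l\cE_{n,l}(w^n)$. Then $E_{l+1}'=E_l$, with indices taken modulo $n$. Formula \eqref{LogDer} allows repeated factors, and it shows that the nonzero zeros of $E_{l+1}'/E_{l+1}$ are simple. A multiple zero $w\ne0$ of $E_l$ is therefore a zero of $E_{l+1}$, with multiplicity larger by one. Repeating this $n$ times gives a contradiction.
\end{proof}

We will combine these lemmas with Hurwitz's theorem as follows. Suppose that $L_m\to L$ locally uniformly, that the zeros of each $L_m$ are symmetric in $\R$, and that $L$ has only real simple zeros. Then in any compact set the zeros of $L_m$ are real and simple for large $m$.

\section{Proof of Theorem \texorpdfstring{\ref{Proportion}}{1.2}}

Let $f_m=f_{k,m}$. Let $S$ be a side, with $\gamma$, $r$, and $t$ as in \eqref{Factor}, and let $I$ be a compact arc of width $|I|$ in the interior of $S$. Near $I$, Proposition \ref{Approx} gives
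\[
q^mf_m(z)=1+(cz+d)^{-k}e(m(z-\gamma z))+O(e^{-\delta m}).
\]
On $S$ we have $|cz+d|=1$ and $z-\gamma z=2x-t$. The main term thus has $2|I|m+O(1)$ zeros on $I$, and its derivative has size $\asymp m$ at each of them. By Rouch\'e's theorem, an exponentially small disc about each contains exactly one zero $z_j$ of $f_m$. Their real parts satisfy
\begin{equation}\label{Spacing}
x_{j+1}-x_j=\frac1{2m}+O(m^{-2}).
\end{equation}
If $S$ is a mirror, then by symmetry every $z_j$ lies on $S$.

Now suppose that $S$ is not a mirror, so that $\Gamma^*=r\Gamma r$ differs from $\Gamma$. The form $f_m^*(z)=e(-mt)\overline{f_m(rz)}$ is the canonical basis element for $\Gamma^*$. On $S$ we have $rz=\gamma z$, so every zero of $f_m$ on $S$ is also a zero of $f_m-f_m^*$. We apply Proposition \ref{Approx} to both groups. A matrix $\left(\begin{smallmatrix}a_1&b_1\\c_1&d_1\end{smallmatrix}\right)$ with bottom row $\mathbf v=\pm(c_1,d_1)$, $c_1\ne0$, contributes $e(-ma_1/c_1)T_{\mathbf v}$, where
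\[
T_{\mathbf v}(z)=(c_1z+d_1)^{-k}e\left(\frac m{c_1(c_1z+d_1)}\right).
\]
On $I$ we have $|T_{\mathbf v}|\asymp e^{2\pi my_{\mathbf v}}$, where $y_{\mathbf v}=y/|c_1z+d_1|^2$.

In the expansion of $f_m-f_m^*$ the terms $q^{-m}$ cancel. The coefficient of $T_{\mathbf v}$ has modulus $1$ if $\mathbf v$ occurs in only one of the groups, and modulus $|1-e(m\beta_{\mathbf v})|$ for some real $\beta_{\mathbf v}$ if it occurs in both. Call $\mathbf v$ \emph{active} unless it occurs in both groups and $\beta_{\mathbf v}\in\Z$. Active rows exist because $\Gamma\ne\Gamma^*$.

On a compact arc, only finitely many active rows compete for the largest value of $y_{\mathbf v}$, and these functions are real analytic. After deleting a set of arbitrarily small width from $S$, we may therefore work on finitely many arcs $I$ with the following property: on each, a fixed set of active rows attains the maximum, and all other active rows fall short by a positive constant.

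Parametrize the geodesic containing $S$ by $z=g(i\sqrt\xi)$ with $g\in\PSL_2(\R)$ and $\xi>0$, and write $\mathbf vg=(c_2,d_2)$. If $\gamma_1$ has bottom row $\mathbf v$, then
\begin{equation}\label{OnGeodesic}
y_{\mathbf v}=\frac{\sqrt\xi}{c_2^2\xi+d_2^2},\qquad\frac d{d\xi}\re\gamma_1z=\frac{c_2d_2}{(c_2^2\xi+d_2^2)^2}.
\end{equation}
The first formula shows that there are at most two dominant rows, and that if there are two, the second is $\mathbf v'=(c_2,-d_2)g^{-1}$ and $c_2d_2\ne0$.

There are finitely many dominant rows in total, over all the arcs on all the sides. By Dirichlet's approximation theorem, there are infinitely many $m$ for which all the corresponding numbers $(m-1)\beta_{\mathbf v}$ are as near to integers as we like. We restrict to such $m$, so that the coefficients of the dominant rows are bounded away from $0$.

If $I$ has one dominant row, then $f_m-f_m^*$ has no zeros on $I$ for large $m$. If it has two, then at a zero the two dominant terms must nearly cancel. Comparing arguments, we get
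\begin{equation}\label{Phase}
m\Psi(x)+\Psi_0(x)\equiv\omega_m+o(1)\pmod1.
\end{equation}
Here $\omega_m$ does not depend on $x$, the function $\Psi_0$ is smooth and does not depend on $m$, and $\Psi=\re(\gamma_1z-\gamma_1'z)$ for matrices $\gamma_1,\gamma_1'$ with bottom rows $\mathbf v,\mathbf v'$. Applying \eqref{OnGeodesic} to $\gamma_1$, $\gamma_1'$, and the identity, we see that $\Psi'(x)$ is a nonzero constant multiple of
\[
(y_{\mathbf v}/y)^2=|c_1z+d_1|^{-4}.
\]
On $S$ the function $|c_1z+d_1|^2$ is affine in $x$. If it were constant, then the circles of $\mathbf v$ and $\mathbf v'$ would both be concentric with $S$ and would have the same radius, which is impossible. So $\Psi'$ is strictly monotonic.

Fix an integer $K$. If $z_j$ and $z_{j+i}$ both lie on $I$, with $1\le i\le K$, then \eqref{Spacing} and \eqref{Phase} show that $i\Psi'(x_j)/2$ is within $o(1)$ of an integer. This places $x_j$ within $o(1)$ of a fixed finite set, which happens for only $o(m)$ values of $j$. Hence at most $O(m/K)+o(m)$ of the $z_j$ lie on $S$. Since $K$ is arbitrary, only $o(m)$ do.

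Now let $\epsilon>0$, and choose the arcs $I$ to cover the floor modulo $\Z$ up to a set of width $\epsilon$. A point of $\Gamma\backslash\HH$ has at most two representatives modulo $\Z$ in a thin neighborhood of these arcs. For all large $m$, the mirrors therefore supply at least $(\kappa(\Gamma)-\epsilon)m-O(1)$ zeros on $\cA$. For infinitely many $m$, the other sides supply at least $(1-\kappa(\Gamma)-\epsilon)m-o(m)$ zeros off $\cA$. There are $m+O(1)$ zeros in all, so the lower limit is $\kappa(\Gamma)$.

A geodesic that does not contain a given side meets it at most once. Given finitely many geodesics, we may thus choose the arcs $I$ so that $I$ and $\gamma I$ avoid these intersection points modulo $\Z$. The zeros just found off $\cA$ then lie on none of the geodesics. \hfill$\qed$

\section{Proof of Theorem \texorpdfstring{\ref{AllZeros}}{1.3}}\label{MainProof}

Suppose that $\kappa(\Gamma)=1$, and let $W$ be generated by $\Gamma$ and the reflections in the sides. It normalizes $\Gamma$, so it is discrete and contains $\Gamma$ with finite index. By \eqref{Factor} we have $W=W_\infty\Gamma$, where the stabilizer $W_\infty$ of $\infty$ is infinite dihedral. The part $\cP$ of $\cR$ between two consecutive axes of $W_\infty$ is a fundamental domain for $W$, and each of its sides lies on the axis of a reflection in $W$. So $\cP$ is a Coxeter polygon, and the stabilizer of each vertex is generated by the reflections in the two adjacent sides. The lower endpoints of the vertical sides are the \emph{end} vertices. The remaining vertices other than $\infty$ are \emph{inner}.

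If $\Gamma$ is a reflection group, then its defining polygon contains $\cR\cap\{0\le x\le\frac12\}$, because reflection in a circle raises the points inside it. The two sets have the same area, so they are equal. Hence $\kappa(\Gamma)=1$, and we take $\cP$ to be this polygon.

To treat location and interlacing together, we consider
\[
G=\alpha f_{m+1}+\beta f_m,\qquad\phi(z)=\alpha q^{-1}+\beta,\qquad\psi=\phi\,q^{-m},
\]
where $\alpha,\beta$ are real numbers depending on $m$ with $\alpha^2+\beta^2=1$. If $\Gamma$ is not a reflection group, we allow only $(\alpha,\beta)=(0,1)$. Formula \eqref{Truncated} holds for $G$, with terms $\psi|\gamma$. By \eqref{Symmetry}, each $s\in W$ satisfies $G|s=\varepsilon(s)G$ with $|\varepsilon(s)|=1$. The terms can be indexed by $W_\infty\backslash W$, and the term belonging to $s$ is $\varepsilon(s)^{-1}\psi|s$.

At a vertex of angle $\pi/n$, we call a zero simple if its order is less than $2n$.

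\begin{proposition}\label{Key}
There is a constant $C_0$ with the following property. Let $m\to\infty$ along any sequence, and let $z_m=x_m+iy_m\in\cP$ be a zero of $G$. Assume either that $y_m\ge C_0m^{-1/2}$, or that $f_m\in S_k^\sharp$ and $B_m=m^C$. Then for large $m$ the zero $z_m$ is simple and lies on $\partial\cP$. If $G=f_m$, it lies on $\cA$.
\end{proposition}

\begin{proof}
It is enough to find a subsequence along which the conclusion holds, so we pass to subsequences freely. Let $z_m$ tend to $z_*$, which may be an ideal vertex. If $z_*\in\overline{\cA}$, we put
\[
\rho=\begin{cases}1&\text{if $z_*$ is not a vertex of $\cP$},\\ |z_m-z_*|&\text{if $z_*$ is a vertex in $\HH$},\\ y_m^2&\text{if $z_*$ is a vertex in $\R$},\end{cases}
\qquad\Lambda=my_m\rho.
\]

At a real vertex $z_*$ we use the coordinate $\tau=X+iY$ given by
\[
z=\sigma\tau=z_*-\frac1{c_0^2\tau},
\]
where $c_0>0$ is chosen so that the two adjacent sides become vertical lines at distance $\frac12$. At an inner vertex these are $X=-\theta$ and $X=\frac12-\theta$, with $0<\theta<\frac12$. At an end vertex the vertical side of $\cP$ is $X=0$, and we put $\theta=0$. The cusp $z_*$ is not equivalent to $\infty$, since it is not the center of an isometric circle. So for each coset we may write
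\[
\im\gamma\sigma\tau=\frac Y{c_\gamma^2|\tau-\xi_\gamma|^2},\qquad c_\gamma>0,\quad\xi_\gamma\in\R.
\]
For large $Y$, the largest of these heights is attained by an element of the stabilizer of $z_*$ in $W$. These elements give the cosets with $c_\gamma=c_0$ and $\xi_\gamma\in\Z\cup(\Z-2\theta)$. All other cosets must therefore have $c_\gamma>c_0$, and by discreteness $c_\gamma\ge(1+\delta)c_0$.

\subsection*{Case 1: \texorpdfstring{$z_*\notin\overline{\cA}$}{away from the floor}}
By \eqref{Truncated}, $q^mf_m\to1$ uniformly near $z_*$. If $z_*=\infty$, this follows from the maximum principle in $q$. So $f_m$ has no zeros there. In general $q^{m+1}G$ tends to a nonzero real polynomial in $q$ of degree at most one. By Hurwitz's theorem $z_m$ is simple and $e(z_m)$ is real, so $z_m$ lies on a vertical side.

\subsection*{Case 2: \texorpdfstring{$z_*\in\overline{\cA}$ and $\Lambda\to\infty$}{along the sides}}
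Call a coset \emph{near} if its circle contains a side of $\cP$ at Euclidean distance $o(\rho)$ from $z_m$. There is at most one near coset, and we may assume that the other nonvertical sides are at distance $\gg\rho$. Put
\[
M=|\phi(z_m)|+|\alpha|\rho\gg\rho.
\]
We claim that on the disc $|z-z_m|\le\delta\rho$, everything in \eqref{Truncated} except the identity and the near coset contributes $o(M)$ to $q^mG$.

If $z_*\in\HH$, then the error term and the cosets with $\im\gamma z_*<\im z_*$ contribute $O(e^{-\delta m})$. The finitely many remaining cosets come from elements $s\in W$ fixing $z_*$, so that $\phi(sz)\ll M$. Their circles pass through $z_*$ and avoid the interior of $\cP$. Unless such a coset is near, its circle is at distance $\gg\rho$ from the disc. Then $y-\im\gamma z\gg\rho$, and its contribution is $O(Me^{-\delta\Lambda})$.

If $z_*\in\R$, then $my_m\ge m^{2/3}$ for large $m$. So the error term and the cosets with $\im\gamma z\le(1-\delta)y$ are negligible. This leaves the cosets with $c_\gamma=c_0$ and $|\xi|\le Y$, where $\xi=\xi_\gamma$. The circle of such a coset is the line $X=\xi/2$. Unless the coset is near, we have
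\[
|\tau-\xi|^2-|\tau|^2=\xi^2-2\xi X\gg\xi^2,
\]
and hence $y-\im\gamma z\gg\xi^2y^3$. The corresponding $s$ moves $z$ by $O((1+|\xi|)\rho)$. These cosets therefore contribute
\[
\ll M\sum_{\xi\ne0}(1+|\xi|)e^{-\delta\Lambda\xi^2}=o(M),
\]
and the claim follows.

Suppose that there is no near coset. Then $\rho\to0$, and $q^mG/M$ and $\phi/M$ tend to the same nonzero affine function of $(z-z_m)/\rho$. So $\phi$ has a zero within $o(\rho)$ of $z_m$. This is impossible if $G=f_m$. Otherwise that zero lies on a vertical axis of $W$, and a disc of radius $\delta\rho/2$ about it contains exactly one zero of $G$. By symmetry $z_m$ lies on the axis.

Suppose instead that $\gamma$ is near, and let $s$ be the reflection in its side $S$. Then
\[
q^mG=\phi(z)+\overline{\phi(sz)}\,R(z)+o(M),\qquad R(z)=(cz+d)^{-k}e(m(z-\gamma z)).
\]
The point $z_m$ is now at distance $\gg\rho$ from the vertical sides. Hence $|\im\phi(z_m)|\gg|\alpha|\rho$, and so $|\phi(z_m)|\asymp M$. Within distance $o(\rho)$ of $z_m$, both $\phi(z)$ and $\phi(sz)$ are then asymptotic to $\phi(z_m)$. Next,
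\[
\frac{R'}R=2\pi im\left(1-(cz+d)^{-2}\right)+O(1).
\]
Its value $D$ at $z_m$ satisfies $|D|\asymp my_m$, so $1/D=o(\rho)$, and its derivative is $O(m)=o(|D|^2)$. Since $G(z_m)=0$, it follows that $|R(z_m)|\to1$ and that
\[
\frac{(q^mG)(z_m+\zeta/D)}{\phi(z_m)}\longrightarrow1-e^\zeta
\]
locally uniformly. Finally, $\bigl|\log|R(z_m)|\bigr|\asymp my_m\operatorname{dist}(z_m,S)$, so $sz_m-z_m=o(1/|D|)$. Both $z_m$ and $sz_m$ are zeros of $G$, and $1-e^\zeta$ has a simple zero at $0$. So $z_m$ is simple and $sz_m=z_m$.

\subsection*{Case 3: \texorpdfstring{$z_*$ is a vertex in $\HH$ and $\Lambda$ is bounded}{finite vertices}}
Let the angle at $z_*$ be $\pi/n$, and put
\[
w=4\pi m(\im z_*)\,\frac{z-z_*}{z-\bar z_*}.
\]
The zeros $z_m$ are bounded in this coordinate, and $q^{-m}\sim e(-mz_*)e^w$ on compact sets. Let $\zeta=e(1/n)$. Under $w\mapsto\zeta w$, the function $(z-\bar z_*)^kG$ is multiplied by $\zeta^l$ for some $0\le l<n$, which we may assume constant. After division by $w^l$ it is a holomorphic function of $u=w^n$. Up to exponentially small errors, only the stabilizer of $z_*$ contributes to \eqref{Truncated}. To sum over the rotations, we use
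\[
\sum_{j=0}^{n-1}\zeta^{-jl}e^{\zeta^jw}=nw^l\cE_{n,l}(w^n).
\]

At an end vertex the rotations represent all the relevant cosets. Since $\phi(z_*)$ and $\alpha e(-z_*)$ are real, $\phi/(|\phi(z_*)|+|\alpha|/m)$ tends to a nonzero real polynomial $\alpha_0+\beta_0w$. So a suitable constant multiple of $w^{-l}(z-\bar z_*)^kG$ tends to
\[
(\alpha_0+l\beta_0)\cE_{n,l}(u)+n\beta_0u\cE_{n,l}'(u).
\]
The vertical side corresponds to $u\ge0$ and the floor to $u\le0$. If $G=f_m$, the limit is $\cE_{n,l}$, which has only negative zeros.

At an inner vertex we have $|\phi(z_*)|\gg1$. Rotate the coordinate so that $\cP$ is the sector $0\le\arg w\le\pi/n$. The upward direction is then $\arg w=\omega/n$ with $0<\omega<\pi$. The reflections contribute the mirror image of the sum over the rotations. So the limit is now
\[
\cE_{n,l}(e^{-i\omega}u)+\varepsilon\,\cE_{n,l}(e^{i\omega}u),\qquad|\varepsilon|=1,
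\]
and the floor corresponds to real $u$. In both situations, Lemmas \ref{HB} and \ref{Models} and Hurwitz's theorem give the conclusion.

\subsection*{Case 4: \texorpdfstring{$z_*$ is a vertex in $\R$ and $\Lambda$ is bounded}{cusps}}
Write $z_m=\sigma(X_m+iY_m)$, so that $Y_m\gg m^{1/3}$. Translation of $\tau$ by $1$ multiplies $G|\sigma$ by a root of unity $e(\nu)$ of bounded order, and we may assume that $\nu\in(0,1]$ is constant. Put $u=e(\tau+\theta)$ and $u^n=e(n(\tau+\theta))$. The sides of $\cP$ correspond to real $u$, and at an end vertex the floor corresponds to $u<0$. After multiplying $G$ by a constant of modulus $1$, we have
\[
G|\sigma=\sum_{n\in\nu+\Z,\ n\ge0}b(n)u^n,\qquad b(n)\in\R.
\]
We first estimate these coefficients, in the manner of the circle method. Put $\mu=m/c_0^2$, and define
\[
H(n)=H_m(n)=\left(\frac n{4\pi^2\mu}\right)^{(k-1)/2}I_{k-1}(4\pi\sqrt{\mu n}),\qquad Q(n)=\frac{H_{m+1}(n)}{H_m(n)}.
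\]
The estimate $\log I_{k-1}(\zeta)=\zeta+O(\log|\zeta|)$ holds for large $\zeta$ in a sector about the positive axis, so it may be differentiated. Uniformly for real $n$ with $\nu\le n\le\sqrt m$, it gives
\begin{equation}\label{Bessel}
\begin{gathered}
\log H(n)=4\pi\sqrt{\mu n}+O(\log m),\qquad(\log H)'(n)\sim2\pi\sqrt{\mu/n},\\
(\log H)''(n)\sim-\pi\sqrt\mu\,n^{-3/2},\qquad Q(n)\to1,\qquad Q'(n)\sim\frac\pi{c_0\sqrt{mn}}.
\end{gathered}
\end{equation}

For $0<n\le\sqrt m$, we compute $b(n)$ by integrating at height $Y=\sqrt{\mu/n}$. We apply \eqref{Truncated} with $\eta=(1-\delta)/(c_0^2Y)$, so that only the stabilizer of $z_*$ appears. We have
\[
q^{-m}|\sigma=(c_0\tau)^{-k}e(-mz_*)e(\mu/\tau).
\]
The sum over the translations unfolds to a multiple of the integral of $\tau^{-k}e(\mu/\tau-n\tau)$ along a horizontal segment centered at $iY$. We complete this segment to the boundary of the square with corners $\pm Y\pm iY$. On the added part, $\im\tau/|\tau|^2\le(1-\delta)/Y$. By the residue theorem, the clockwise integral around the square is $(2\pi i)^kH(n)$. The translations therefore contribute to $b(n)$ a constant of size $\asymp1$, independent of $n$, times
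\[
e(-n\theta)H(n)\left(\alpha e(-z_*)Q(n)+\beta\right).
\]
At an end vertex there are no further terms. At an inner vertex the reflections contribute the complex conjugate, and $|\phi(z_*)|\gg1$. The total error is
\[
\ll m^C\left(e^{2\pi(2-\delta)\sqrt{\mu n}}+B_me^{2\pi\sqrt{\mu n}}\right).
\]
This is $O(m^{-2}H(n))$ for $n\ge n_0$, where $n_0$ is a constant, and we may take $n_0=\nu$ if $B_m=m^C$. After rescaling $G$, we have $b(n)=H(n)p(n)$ for $n_0\le n\le\sqrt m$, where
\begin{equation}\label{Coefficients}
p(n)=\begin{cases}\cos(\omega_m-2\pi n\theta)+o(1)&\text{at an inner vertex},\\ \pm\alpha Q(n)+\beta+O(m^{-2})&\text{at an end vertex}.\end{cases}
\end{equation}
Integrating at heights $\sqrt m$ and $m^{1/4}$ also gives the rough bounds
\begin{equation}\label{Rough}
b(n)\ll e^{C\sqrt m}\quad(n<n_0),\qquad b(n)\ll e^{Cm^{3/4}+2\pi nm^{1/4}}\quad(n>\sqrt m).
\end{equation}

Now put $\varrho=e^{-2\pi Y_m}$ and $u=\varrho U$, so that $z_m$ corresponds to a point with $|U|=1$. The sequence $A(n)=H(n)\varrho^n$, for $n\in\nu+\Z$ with $0<n\le\sqrt m$, is log-concave. Let $A(n_*)$ be its largest value, and let $A'$ be the larger of the neighboring values. By \eqref{Bessel},
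\[
n_*=(1+o(1))\mu/Y_m^2+O(1)\ll m^{1/3}.
\]
We claim that the terms in \eqref{Rough} contribute $o(A'/m)$, locally uniformly in $U$. Those with $n>\sqrt m$ contribute $O(e^{Cm^{3/4}-\pi Y_m\sqrt m})$, and $A'\ge\varrho^2$. If $f_m\in S_k^\sharp$ and $B_m=m^C$, there are no terms with $n<n_0$. Otherwise $y_m\ge C_0m^{-1/2}$, and we use
\[
\log A(n)=\frac{2\pi\mu}{Y_m}-2\pi Y_m\left(\sqrt n-\frac{\sqrt\mu}{Y_m}\right)^2+O(\log m).
\]
Here $\mu/Y_m\sim my_m$ and $\mu/Y_m^2\sim c_0^2my_m^2$. If $C_0$ is large, we get $n_*\ge n_0+2$ and $A'\ge e^{C_0\sqrt m}$, and the claim follows.

At an inner vertex put $K=1$, and at an end vertex put
\[
K=|\pm\alpha Q(n_*)+\beta|+\frac{|\alpha|}{\sqrt{mn_*}}\gg\frac1m.
\]
By \eqref{Bessel} and \eqref{Coefficients}, $p(n_*+j)/K$ is $O(1+|j|)$, and we may assume that it tends to a limit $p_j$. At an inner vertex $p_j=\cos(\omega-2\pi j\theta)$. At an end vertex $p_j$ is a nonzero constant or is strictly monotonic in $j$, and it is affine in $j$ if $n_*\to\infty$. In all cases,
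\begin{equation}\label{Signs}
\text{if $p_j=0$, then its neighbors are nonzero and have opposite signs.}
\end{equation}
(The first term of the sequence, if there is one, has only one neighbor.)

Suppose that $Y_m\asymp m^{1/3}$. Then $n_*\asymp m^{1/3}$, and by \eqref{Bessel} we may assume that $A(n_*+j)/A(n_*)\to e^{-\lambda j^2+\lambda'j}$ with $\lambda>0$. By log-concavity these ratios are eventually $O_T(e^{-T|j|})$ for any fixed $T$. Therefore
\[
\frac{U^{-n_*}\,G|\sigma}{KA(n_*)}\longrightarrow\sum_{j\in\Z}p_je^{-\lambda j^2}(e^{\lambda'}U)^j
\]
locally uniformly for $U\ne0$. Up to a constant factor, the limit is one of the two functions of Lemma \ref{HB} with $\Phi=\vartheta_\lambda$, evaluated at $e^{\lambda'}U$. So it has only real simple zeros.

Suppose instead that $Y_m/m^{1/3}\to\infty$. Then $n_*=o(m^{1/3})$, so
\begin{equation}\label{Steep}
\frac{A(n)^2}{A(n-1)A(n+1)}\to\infty\qquad\text{for }|n-n_*|\le1
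\end{equation}
whenever the left side is defined. We divide $U^{-n_*}G|\sigma$ by the largest of the numbers $|p(n)|A(n)$ with $|n-n_*|\le1$. By \eqref{Signs}, this number is $\gg KA'$. By \eqref{Steep} and log-concavity, the terms with $|n-n_*|\ge2$ then tend to $0$ in total. So the limit is a nonzero real Laurent polynomial
\[
\ell_{-1}U^{-1}+\ell_0+\ell_1U.
\]
If $\ell_{-1}\ell_1\ne0$, then \eqref{Steep} forces $p_0=0$, and so $\ell_{-1}\ell_1<0$ by \eqref{Signs}. The limit again has only real simple zeros.

In both situations Hurwitz's theorem shows that $z_m$ is simple and lies on $\partial\cP$. If $G=f_m$ and $z_*$ is an end vertex, then all $p_j$ equal $1$. The limit then has no positive zeros, and so $z_m\in\cA$.
\end{proof}

We now deduce the theorem. Part (b) follows at once from Propositions \ref{Approx} and \ref{Key}, since $\cP$ has no real vertex when $\Gamma$ has one cusp.

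For (c), let $g$ be the element of $S_k^\sharp$ of largest order at $\infty$, with leading coefficient $1$. It has simple zeros at the other cusps, order less than $n$ at each vertex of angle $\pi/n$, and no further zeros in $\cP$. Otherwise we could divide it by some $J-J(z_0)$. Write $f_m=gF_m(J)$. We normalize $J$ to have real Fourier coefficients, so that $F_m$ is a real polynomial and $J$ maps $\overline{\cP}$ onto a closed half plane.

By Proposition \ref{Key}, for large $m$ every polynomial $\alpha F_{m+1}+\beta F_m$ has only real roots, and they are simple except possibly at the cusps. A multiple root at a cusp would give $b(1)=b(2)=0$, which contradicts \eqref{Bessel} and \eqref{Coefficients}. Hence $F_{m+1}'F_m-F_{m+1}F_m'$ has no real zero. So $F_m$ and $F_{m+1}$ have no common root, and their quotient is strictly monotonic between its poles. This proves that the roots interlace.

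For (a), it remains to count the zeros with $y<C_0m^{-1/2}$ near each real vertex. The limits in Case 4 depend only on $Y_m$, and do not require $z_m$ to be a zero. Take $Y_m=\delta\sqrt m$ with $\delta$ small. Then $n_*$ is bounded, and the limit is a nonzero Laurent polynomial. We apply the argument principle on a circle $|U|=T\ge1$ that avoids its zeros. It shows that $G|\sigma$ has at most $n_*+1$ zeros with $0<|u|\le\varrho$. This proves the first assertion.

Finally, let $\Gamma$ be a reflection group, and let $G=f_{k,m}$ with $k\le0$. Then $\nu=1$ and $B_m=m^C$. The only term not covered by Case 4 is $b(0)=O(m^C)$. Put $\varrho_1=H(1)/H(2)$. If $\varrho\ge\varrho_1/2$, then
\[
A'\ge\min(A(1),A(2))\gg H(1)^2/H(2)\gg e^{\delta\sqrt m},
\]
so $b(0)$ is negligible and Case 4 applies. At $\varrho=\varrho_1$ we have
\begin{equation}\label{Last}
\frac{G|\sigma}{A(1)}=p(1)U+p(2)U^2+o(1)
\end{equation}
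locally uniformly on $\C$, with $|p(1)|+|p(2)|\asymp1$. So each of the $h-1$ real vertices accounts for at most two zeros with $|u|<\varrho_1/2$. \hfill$\qed$

\medskip
The same estimates locate the exceptional zeros in particular cases. The first part of the next proposition agrees with the computations of \cite{Shi08}, and in level $2$ with a remark of \cite{GJ13} on weights near $0$.

\begin{proposition}\label{Small}
For $\Gamma_0(N)$ with $N=2,3,4$ and large $m$, all zeros of $f_{0,m}$ lie on $\cA$. For $\Gamma_0(2)$, $k\ge4$, and large $m$, at least $2\lfloor k/4\rfloor-1$ zeros of $f_{k,m}$ do not.
\end{proposition}

\begin{proof}
These are reflection groups, and the cusp $0$ is an end vertex. By \eqref{Last}, $f_{0,m}|\sigma$ has exactly one zero with $|u|<\varrho_1/2$, and it is negative at $u=-\varrho_1/2$. This zero lies on the floor if $f_{0,m}(0)>0$. The Hauptmodul $J=(\eta(z)/\eta(Nz))^{24/(N-1)}$, with $\eta$ the Dedekind eta function, vanishes at $0$. So the generating function of the Faber polynomials gives
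\[
\sum_{m\ge0}f_{0,m}(0)q^m=-q\frac d{dq}\log J=1+\frac{24}{N-1}\sum_{m\ge1}\Bigl(\sum_{d\mid m,\ N\nmid d}d\Bigr)q^m.
\]
These coefficients are positive. For $N=4$, the cusp $\frac12$ is handled by the symmetry $z\mapsto z+\frac12$.

Now let $N=2$ and $\ell=\lfloor k/4\rfloor\ge1$. We have
\[
f_{k,m}=P_{k,m}-\sum_{n=1}^\ell a(n)f_{k,-n},
\]
where the $a(n)$ are the Fourier coefficients of $P_{k,m}$. In their classical expansion in Kloosterman sums and Bessel functions, the term of modulus $2$ dominates, and its Kloosterman sum is $\pm1$. Hence $\log|a(n)|\sim2\pi\sqrt{mn}$. The form $f_{k,-\ell}$ does not vanish at $0$, since it has the largest possible order at $\infty$. So the constant term of $f_{k,m}|\sigma$ satisfies $\log|b(0)|\sim2\pi\sqrt{m\ell}$.

Here $\mu=m/2$. Choose $\varrho$ so that the term $n=2\ell$ of $P_{k,m}|\sigma$ has modulus $|b(0)|$ when $|u|=\varrho$. Then $\log\varrho\sim-\pi\sqrt{m/\ell}$, and for fixed $n$,
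\[
\log A(n)=2\pi\sqrt m\left(\sqrt{2n}-\frac n{2\sqrt\ell}+o(1)\right).
\]
The main term has a strict maximum at $n=2\ell$. As in Case 4, it follows that $(f_{k,m}|\sigma)/b(0)=1\pm U^{2\ell}+o(1)$. At most one of the $2\ell$ roots of $1\pm U^{2\ell}$ lies on the negative axis.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Levels}}{1.4}}

By Theorems \ref{Proportion} and \ref{AllZeros}, we must decide when $\kappa(\Gamma)=1$. All the groups in question are normalized by $z\mapsto-\bar z$. By \eqref{Factor}, a side is therefore a mirror exactly when translation by $t=(a-d)/c$ normalizes the group.

We begin with $\Gamma_0(N)$. Let $D$ be the largest divisor of $24$ with $D^2\mid N$, and put $M=N/D$. Translation by $t$ normalizes $\Gamma_0(N)$ exactly when $Dt\in\Z$ \cite[\S3]{CN79}. Since $D\mid M$, the bottom rows of $\Gamma_0(N)$ are the pairs $(Dc,d)$, where $(c,d)$ is a bottom row of $\Gamma_0(M)$. So the floor of $\Gamma_0(N)$ is that of $\Gamma_0(M)$ scaled by $1/D$. A side $|cz+d|=1$ of $\Gamma_0(M)$ gives a mirror of $\Gamma_0(N)$ exactly when
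\begin{equation}\label{Square}
d^2\equiv1\pmod c.
\end{equation}
The circles with $c=M$ are the largest ones, so each of them contains a side. Thus $\kappa=1$ forces every unit modulo $M$ to have square $1$, which means that $M\mid24$.

For these $M$, the following table gives the centers $-d/c$ of the sides over $0\le x\le\frac12$. The radius of each circle is $1/c$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
M&\text{centers}&\text{area}\\\hline
1&\frac01&\pi/6\\
2&\frac12&\pi/2\\
3&\frac13&2\pi/3\\
4&\frac14&\pi\\
6&\frac16,\ \frac5{12}&2\pi\\
8&\frac18,\ \frac38&2\pi\\
12&\frac1{12},\ \frac5{24},\ \frac7{24},\ \frac5{12}&4\pi\\
24&\frac1{24},\ \frac5{48},\ \frac7{48},\ \frac5{24},\ \frac7{24},\ \frac{17}{48},\ \frac{19}{48},\ \frac{11}{24}&8\pi
\end{array}
\]
The last column is the area of the part of the strip above the listed circles. For $M\ge4$ their diameters tile $[0,\frac12]$, and each contributes $\pi$. In every row the area is $\frac\pi6[\PSL_2(\Z):\Gamma_0(M)]$, which is half the covolume, so no side is missing.

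If $M<24$, then every $c$ in the table divides $24$, and \eqref{Square} holds. If $M=24$, it fails at $\frac5{48}$. So $\kappa=1$ exactly when $M\mid8$ or $M\mid12$. These conditions are equivalent to $N\mid64$ and $N\mid144$, respectively.

For a prime $p\ge3$, the same comparison of areas shows that the sides of $\Gamma_0(p)$ lie on the circles $|pz-d|=1$ with $0<d<p$. The mirrors are given by $d=1$ and $d=p-1$, and each has width $\frac3{2p}$. Hence $\kappa(\Gamma_0(p))=3/p$.

The Fricke group has the additional elements $p^{-1/2}\left(\begin{smallmatrix}pa&b\\pc&pd\end{smallmatrix}\right)$ with $pad-bc=1$. Their circles have center $-d/c$ and radius $1/(|c|\sqrt p)$. The largest circles are centered at the integers, so only integer translations normalize the group. A side on one of the additional circles is thus a mirror exactly when
\begin{equation}\label{FrickeSquare}
pd^2\equiv1\pmod c.
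\end{equation}
Suppose that $c^2<p$. At the top of such a circle, the automorphy factor of every other nontrivial coset has modulus at least $\sqrt p/|c|>1$. So the circle contains a side. Condition \eqref{FrickeSquare} fails for $c=3$ when $p=11,17,23$, and for $c=4$ when $p=19$. When $p>25$, it fails for $c=5$ and at least one of $d=1,2$.

For the five remaining primes, consider the part of the strip $0\le x\le\frac12$ above the additional circles with the following centers.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
p&\text{centers}&\text{angles at the finite vertices}\\\hline
2&0&\pi/2,\ \pi/4\\
3&0&\pi/2,\ \pi/6\\
5&0,\ \frac12&\pi/2,\ \pi/2,\ \pi/2\\
7&0,\ \frac12&\pi/2,\ \pi/3,\ \pi/2\\
13&0,\ \frac13,\ \frac12&\pi/2,\ \pi/3,\ \pi/2,\ \pi/2
\end{array}
\]
Here consecutive circles with denominators $c$ and $c'$ meet at an angle with cosine $(p-c^2-c'^2)/(2cc')$. Each polygon has area $(p+1)\pi/12$, which is half the covolume, so these are all the sides. They all satisfy \eqref{FrickeSquare}, and so all have $t\in\Z$. The five groups are therefore reflection groups. Each has one cusp, so parts (b) and (c) of Theorem \ref{AllZeros} apply to $f_{k,m}$. \hfill$\qed$

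\end{document}
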